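\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bin}{\operatorname{Bin}}
\newcommand{\inv}{\operatorname{Inv}}
\newcommand{\LIS}{\operatorname{LIS}}

\begin{document}

\title{A Short Proof of the Law of Large Numbers for\\
Increasing Subsequences in a Mallows Permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a random permutation of $n$ elements whose probability is
proportional to $q$ raised to its number of inversions. Bhatnagar and Peled
proved that when $q\to1$ and $n(1-q)\to\infty$, the length of its longest
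increasing subsequence, divided by $n\sqrt{1-q}$, tends to $1$ in every
$L_p$. We give a short proof of this theorem from first principles.

The permutation is built as a greedy matching in a Bernoulli array. Progress
along an increasing subsequence is measured by a random potential, in terms
of which the matching looks the same from every point. No limiting density
or variational problem is needed, and neither is the theorem of Mueller and
Starr. The same construction gives the large deviation bounds of Bhatnagar
and Peled for this length in a few lines.
\end{abstract}

\section{Introduction}

A uniformly random permutation of $n$ elements has a longest increasing
subsequence of length about $2\sqrt n$. This was shown by Logan and Shepp
\cite{LS} and by Vershik and Kerov \cite{VK}, and a probabilistic proof was
later found by Aldous and Diaconis \cite{AD}. This paper concerns the
corresponding law of large numbers for the ranking model of Mallows
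\cite{Mal}.

Let $\inv(\pi)$ count the pairs $i<j$ with $\pi(i)>\pi(j)$. For $0<q<1$, the
Mallows measure on $S_n$ is
\[
  \mu_{n,q}(\pi):=\frac{q^{\inv(\pi)}}{\sum_{\sigma\in S_n}q^{\inv(\sigma)}}.
\]
We write $\LIS(\pi)$ for the largest $k$ such that
$\pi(i_1)<\cdots<\pi(i_k)$ for some $i_1<\cdots<i_k$. Mueller and Starr
\cite{MS} found the limit of $\LIS(\pi)/\sqrt n$ when $n(1-q)$ converges, and
Basu and Bhatnagar \cite{BB} proved a central limit theorem for fixed $q$.
The range between these two regimes is covered by the following theorem of
Bhatnagar and Peled \cite[Theorem 1.2]{BP}. Our purpose is to give a simpler
proof of it.

\begin{theorem}\label{thm:lln}
Let $q_n\to1$ and $n(1-q_n)\to\infty$, and let $\pi_n\sim\mu_{n,q_n}$. Then
for every $0<p<\infty$,
\[
  \lim_{n\to\infty}\E\left|\frac{\LIS(\pi_n)}{n\sqrt{1-q_n}}-1\right|^p=0.
\]
\end{theorem}

As a by-product we recover the tail bounds of \cite[Theorem 1.3]{BP}, with
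explicit constants. They play no part in our proof of Theorem~\ref{thm:lln}.

\begin{theorem}\label{thm:tails}
Let $0<q\le1-\frac4n$, let $\pi\sim\mu_{n,q}$ and let $1\le\ell\le n$ be an
integer.
\begin{enumerate}[(i)]
\item If $\ell\ge n\sqrt{1-q}$ then
\[
  \left(\frac{(1-q)n^2}{32\ell^2}\right)^{\ell}\le\P(\LIS(\pi)\ge\ell)
  \le\left(\frac{60(1-q)n^2}{\ell^2}\right)^{\ell}.
\]
\item If $\ell\le\frac1{16}n\sqrt{1-q}$ then
$\displaystyle\P(\LIS(\pi)<\ell)\le\exp\left(-\frac{(1-q)n^2}{128\ell}\right)$.
\end{enumerate}
\end{theorem}

{\bf Notation:} Throughout, $\eps:=1-q$ and $[x]:=\{1,\ldots,x\}$. A
\emph{point} is a pair of non-negative integers, and points are ordered
coordinatewise. A \emph{cell} is a point $(i,j)$ with $i,j\ge1$; it lies in
column $i$ and row $j$. A \emph{chain} is a sequence of cells which strictly
increases in both coordinates.

\subsection{Techniques}

The proof in \cite{BP}, the only earlier one known to us, cuts the
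permutation into blocks of length $\beta/\eps$, applies the theorem of
Mueller and Starr to each block and lets $\beta\to\infty$. Two large
deviation estimates serve to join the blocks and to control moments. The
theorem of Mueller and Starr rests in turn on Starr's limiting density
\cite{Sta}, the variational method of Deuschel and Zeitouni \cite{DZ}, a
coupling with independent points and the result for uniform permutations.
The proof below assumes none of these results.

We mark cells independently with probability $\eps$ and greedily select marks
in distinct rows and columns. The selected cells form a Mallows permutation.
Their density is far from constant, but we never compute it. Instead we use
the potential
\[
  \Phi(x,y)=x+y-\#\{\text{selected cells in }[x]\times[y]\}.
\]
Informally, the argument runs as follows. Consider a small rectangle, anywhere
and of any shape, which is entered by $a$ unused columns and $b$ unused rows.
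Across it, $\Phi$ grows by about $a+b$. The longest chain of selected cells in
it has length about $2\sqrt{\eps ab}\le(a+b)\sqrt\eps$, with equality when
$a=b$. So a chain gains at most $\sqrt\eps$ per unit of potential, and it
attains this rate by keeping $a=b$. A permutation of $n$ elements has total
potential about $n$, which gives $n\sqrt\eps$.

The greedy construction is the stable matching of Angel, Holroyd, Hutchcroft
and Levy \cite{AHHL}. It is a form of the $q$-shuffle of Gnedin and Olshanski
\cite{GO} and was also used by Addario-Berry and Corsini \cite{AC}. Versions
of Lemma~\ref{lem:law} appear in \cite{AHHL,GO,MS}, and $\Phi(x,x)-x$
corresponds to the arc chain of Gladkich and Peled \cite{GP}. The estimates
for independent marks in Section~\ref{sec:indep} are standard, and are proved
here for completeness. They use Sepp\"al\"ainen's discrete Hammersley process
\cite{Sep} with sources and sinks, as in Basdevant, Enriquez, Gerin and
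Gou\'er\'e \cite{BEGG}, and a comparison of two source intensities due to
Cator and Groeneboom \cite{CG}. What we believe to be new is the use of
$\Phi$, through the exact identity \eqref{eq:additive}, to bound increasing
subsequences from both sides.

\subsection{Reader's guide}

Section~\ref{sec:matching} introduces the matching and its potential.
Section~\ref{sec:indep} treats chains of independent marks.
Theorem~\ref{thm:lln} is proved in Section~\ref{sec:lln} and
Theorem~\ref{thm:tails} in Section~\ref{sec:tails}. Two further directions
are mentioned in Section~\ref{sec:discussion}.

\section{The greedy matching}\label{sec:matching}

Mark each cell independently with probability $\eps$, and let $\xi$ be the set
of marked cells. A cell \emph{blocks} the cells above it in its column and the
cells to its right in its row. Define the \emph{greedy matching} $M$ by
induction on $i+j$:
\begin{equation}\label{eq:rule}
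  (i,j)\in M\iff(i,j)\text{ is marked and is not blocked by a cell of }M.
\end{equation}
Each row and each column contains at most one cell of $M$. For a point
$v=(x,y)$ put
\[
  R_v:=[x]\times[y],\qquad Q_v:=\{(i,j):i>x,\ j>y\},
\]
and note that $M\cap R_v$ is determined by $\xi\cap R_v$. Let $L(v)$ and
$\Lambda(v)$ be the maximal lengths of chains in $\xi\cap R_v$ and in
$M\cap R_v$ respectively, so that $\Lambda\le L$. Finally, set
\[
  H(v):=|M\cap R_v|,\qquad\Phi(v):=x+y-H(v).
\]
Adding a row or a column to $R_v$ raises $H$ by at most one. Hence $\Phi$ is
non-decreasing and
\begin{equation}\label{eq:phi}
  \max(x,y)\le\Phi(x,y)\le x+y.
\end{equation}

The \emph{pattern} of a set of $h$ cells in distinct rows and columns is the
permutation in $S_h$ whose graph is left after the empty rows and columns are
deleted.

\begin{lemma}\label{lem:law}
Let $1\le h\le N$. Given $H(N,N)=h$, the pattern of $M\cap[N]^2$ has
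distribution $\mu_{h,q}$.
\end{lemma}

\begin{proof}
Let $P\subseteq[N]^2$ consist of $h$ cells in distinct rows and columns, with
column set $I$, row set $J$ and pattern $\sigma$. Call a cell of
$[N]^2\setminus P$ \emph{exposed} if no cell of $P$ blocks it. By
\eqref{eq:rule}, $M\cap[N]^2=P$ exactly when all cells of $P$ are marked and
no exposed cell is marked.

A cell $(i,j)\in I\times J$ is exposed exactly when the cells $(i,j')$ and
$(i',j)$ of $P$ satisfy $j'>j$ and $i'>i$. So $I\times J$ contains
$\inv(\sigma)$ exposed cells. The number of other exposed cells is
\[
  \sum_{i\in[N]\setminus I}|\{i'\in I:i'>i\}|
  +\sum_{j\in[N]\setminus J}|\{j'\in J:j'>j\}|+(N-h)^2,
\]
which does not involve $\sigma$. Thus
$\P(M\cap[N]^2=P)=c(I,J)\,q^{\inv(\sigma)}$ for a factor $c(I,J)$ independent
of $\sigma$. Now sum over $I$ and $J$.
\end{proof}

\begin{corollary}\label{cor:compare}
Let $\pi\sim\mu_{n,q}$ and $N\ge n$, and let $A:=\{H(N,N)\ge n\}$. For every
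non-decreasing function $f$,
\begin{equation}\label{eq:compare}
  \E f(\Lambda(n,n))\le\E f(\LIS(\pi))\le\E\big[f(\Lambda(N,N))\mid A\big].
\end{equation}
Moreover,
\begin{equation}\label{eq:A}
  \P(A^c)\le4^Ne^{-\eps(N-n)^2}.
\end{equation}
\end{corollary}

\begin{proof}
For $\sigma\in S_h$ let $\sigma'$ be the pattern of its first $h-1$ entries.
The map $\sigma\mapsto(\sigma',\sigma(h))$ is a bijection onto
$S_{h-1}\times[h]$, and $\inv(\sigma)=\inv(\sigma')+h-\sigma(h)$. So
$\sigma\sim\mu_{h,q}$ implies $\sigma'\sim\mu_{h-1,q}$, and the law of $\LIS$
under $\mu_{h,q}$ is stochastically increasing in $h$. As $H(n,n)\le n$,
Lemma~\ref{lem:law} gives \eqref{eq:compare}.

If $A$ fails, then some $N-n$ columns and some $N-n$ rows of $[N]^2$ contain
no cell of $M\cap[N]^2$. By \eqref{eq:rule}, the $(N-n)^2$ cells where they
cross are unmarked. A union bound over these sets of rows and columns gives
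\eqref{eq:A}.
\end{proof}

\subsection{Restarting the matching}

Fix a point $v=(x,y)$ and let $\F_v$ be generated by the marks outside $Q_v$.
A column $i>x$, or a row $j>y$, is \emph{free at $v$} if it contains no cell
of $M\setminus Q_v$. At most $y$ of these columns and $x$ of these rows fail
to be free. List the free columns as $i_1<i_2<\cdots$ and the free rows as
$j_1<j_2<\cdots$, and let
\[
  \xi^v:=\{(s,t):(i_s,j_t)\in\xi\}.
\]
A superscript $v$, as in $M^v$, $\Lambda^v$ or $\Phi^v$, means that the object
is built from $\xi^v$ in place of $\xi$.

\begin{lemma}\label{lem:restart}
\begin{enumerate}[(i)]
\item The set $\xi^v$ is independent of $\F_v$ and has the same law as $\xi$.
\item Let $w=(x',y')\ge v$. Suppose that exactly $a$ columns in $(x,x']$ and
$b$ rows in $(y,y']$ are free at $v$. Then the longest chain in
$M\cap Q_v\cap R_w$ has length $\Lambda^v(a,b)$, and
\begin{equation}\label{eq:additive}
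  \Phi(w)=\Phi(v)+\Phi^v(a,b).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
If $u\notin Q_v$ then $R_u$ is disjoint from $Q_v$. So $\F_v$ determines
$M\setminus Q_v$, and with it the free rows and columns. The marks in $Q_v$
are independent of $\F_v$, and (i) follows.

A cell of $Q_v$ can belong to $M$ only if its row and column are both free. In
that case every cell of $M$ which blocks it lies in $Q_v$. By \eqref{eq:rule}
and induction, $M\cap Q_v=\{(i_s,j_t):(s,t)\in M^v\}$, which gives the claim
about chains. Each non-free column in $(x,x']$ has one cell of $M$ at height at
most $y$, and similarly for rows. Counting the cells of $M$ in the four parts
into which $v$ divides $R_w$, we obtain
\[
  H(w)=H(v)+(x'-x-a)+(y'-y-b)+H^v(a,b),
\]
which is \eqref{eq:additive}.
\end{proof}

\section{Increasing subsequences of independent marks}\label{sec:indep}

This section concerns $\xi$ alone.

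\begin{lemma}\label{lem:indep}
\begin{enumerate}[(i)]
\item For integers $a,b\ge0$ and $0<\delta\le\frac12$,
\[
  \P\big(L(a,b)\ge(1+3\delta)(a+b)\sqrt\eps\big)\le e^{-\delta^2(a+b)\sqrt\eps}.
\]
\item If $\eps\to0$ and $m\sqrt\eps\to\infty$, then
$\E L(m,m)\ge(2-o(1))m\sqrt\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\lambda>0$, define $\alpha,\alpha_*\in(0,1)$ by
$\frac{\alpha}{1-\alpha}=\lambda\sqrt\eps$ and
$\frac{\alpha_*}{1-\alpha_*}=\lambda^{-1}\sqrt\eps$. Let $G(0,0)=0$, and give
$G$ Bernoulli$(\alpha)$ increments along the horizontal axis and
Bernoulli$(\alpha_*)$ increments along the vertical axis, independent of each
other and of $\xi$. Writing $L_z(w)$ for the maximal length of a chain in
$\xi\cap Q_z\cap R_w$, extend $G$ to all points by
\begin{equation}\label{eq:G}
  G(w):=\max\{G(z)+L_z(w):z\le w,\ z\text{ on an axis}\}.
\end{equation}
Then $G\ge L$, and by considering the last cell of a chain we see that for
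$x,y\ge1$,
\[
  G(x,y)=\max\big\{G(x-1,y),\ G(x,y-1),\ G(x-1,y-1)+\mathbf 1_{(x,y)\in\xi}\big\}.
\]
Consider the unit square with upper right corner $(x,y)$. The recursion takes
the increments of $G$ on its (bottom, left) sides to those on its (top, right)
sides as follows. It fixes $(1,0)$ and $(0,1)$ and sends $(1,1)$ to $(0,0)$.
It sends $(0,0)$ to $(1,1)$ if $(x,y)$ is marked, and fixes it otherwise.
Since $\alpha\alpha_*=\eps(1-\alpha)(1-\alpha_*)$, this preserves the law
Bernoulli$(\alpha)\otimes{}$Bernoulli$(\alpha_*)$.

Now take the path from $(0,b)$ to $(a,0)$ along the axes, and push it across
the unit squares of $[0,a]\times[0,b]$ one at a time, row by row and from left
to right. Each move uses a new cell, so the increments along the path stay
independent with the same Bernoulli laws. In particular,
\begin{equation}\label{eq:binomial}
  G(a,0)\sim\bin(a,\alpha),\qquad G(a,b)-G(a,0)\sim\bin(b,\alpha_*).
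\end{equation}

For (i), take $\lambda=1$, so that $\alpha=\alpha_*\le\sqrt\eps$. By
\eqref{eq:binomial} and the Cauchy--Schwarz inequality,
\[
  \E e^{\delta L(a,b)}\le\exp\big(\tfrac12(e^{2\delta}-1)(a+b)\sqrt\eps\big)
  \le\exp\big((\delta+2\delta^2)(a+b)\sqrt\eps\big).
\]
Markov's inequality gives the claim.

For (ii), fix $0<\delta<\frac12$ and put $K:=m\sqrt\eps$ and
$u:=\lfloor2\delta m\rfloor$. Let $G$ have $\lambda=1$ and $G'$ have
$\lambda=1+\delta$. Build both from $\xi$, and obtain the increments of $G'$
on the horizontal axis from those of $G$ by independently changing zeros to
ones. Then $D(x):=G'(x,0)-G(x,0)$ is non-decreasing. By \eqref{eq:binomial}
and Chebyshev's inequality, we have in probability
\begin{gather*}
  \frac{G(m,m)}K\to2,\qquad
  \frac{G'(m,m)}K\to1+\delta+\frac1{1+\delta}<2+\delta^2,\\
  \frac{D(u)}K\to2\delta^2,\qquad
  \frac{\max(G(u,0),G(0,u))}K\to2\delta.
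\end{gather*}
If the maximum in \eqref{eq:G} for $G(m,m)$ is attained at some $z=(x,0)$ with
$x\ge u$, then $G'(m,m)\ge G(m,m)+D(u)$. By the limits above, this has
probability tending to zero. By symmetry, the same holds for $z=(0,y)$ with
$y\ge u$. Hence, with probability tending to one,
\[
  L(m,m)\ge G(m,m)-\max(G(u,0),G(0,u))\ge(2-3\delta)K.
\]
As $\delta$ is arbitrary, (ii) follows.
\end{proof}

\section{Law of large numbers for $\LIS(\pi)$}\label{sec:lln}

We now prove Theorem~\ref{thm:lln}. Write $\pi=\pi_n$ and $\eps=1-q_n$. All
limits are taken as $n\to\infty$, so that $\eps\to0$ and $n\eps\to\infty$. We
will show that $Y:=\LIS(\pi)/(n\sqrt\eps)$ satisfies
\begin{align}
  \liminf\E Y&\ge1,\label{eq:lower}\\
  \limsup\E Y^p&\le1\quad\text{for every }p\ge1.\label{eq:upper}
\end{align}
These bounds give $\E(Y-1)^2=\E Y^2-2\E Y+1\to0$, which is the theorem for
$p\le2$. For $p>2$ we have
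$(\E|Y-1|^p)^2\le\E(Y-1)^2\cdot\E|Y-1|^{2p-2}$, and the last factor stays
bounded by \eqref{eq:upper}. It therefore remains to prove \eqref{eq:lower}
and \eqref{eq:upper}.

\subsection{Block decomposition and the lower bound}

We build a chain from successive blocks, each with $m$ free columns and $m$
free rows.

\begin{proposition}\label{prop:blocks}
Let $n,m\ge1$ and $0<q<1$ be arbitrary, and let $r:=\lfloor n/(2m)\rfloor$.
Then $\Lambda(n,n)\ge X_1+\cdots+X_r$, where the $X_t$ are independent copies
of $\Lambda(m,m)$.
\end{proposition}

\begin{proof}
Let $V_0:=(0,0)$. Let $V_t$ be the cell where the $m$th column and the $m$th
row free at $V_{t-1}$ meet, and let $X_t:=\Lambda^{V_{t-1}}(m,m)$. By
Lemma~\ref{lem:restart}(ii), $X_t$ is the length of the longest chain in
$M\cap Q_{V_{t-1}}\cap R_{V_t}$. These chains can be concatenated, so
$\Lambda(V_r)\ge X_1+\cdots+X_r$. By \eqref{eq:additive} and \eqref{eq:phi},
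each step raises $\Phi$ by at most $2m$. Thus $\Phi(V_r)\le n$, and
\eqref{eq:phi} gives $V_r\le(n,n)$.

For $u\le v$, the set $M\cap R_v$ determines which rows and columns meeting
$R_v$ are free at $u$. It therefore determines whether the event
$\{V_t=v,\ X_1=k_1,\ldots,X_t=k_t\}$ occurs, so this event lies in $\F_v$. By
Lemma~\ref{lem:restart}(i), conditionally on it, $X_{t+1}$ has the law of
$\Lambda(m,m)$.
\end{proof}

For the rest of Section~\ref{sec:lln} we take
$m:=\lfloor\eps^{-2/3}\rfloor$, so that
\begin{equation}\label{eq:m}
  m\sqrt\eps\sim\eps^{-1/6},\qquad m\eps\to0,\qquad m^3\eps^2\le1,\qquad
  n/m\to\infty.
\end{equation}
Every marked cell outside $M$ is blocked by another marked cell. So
$L(m,m)-\Lambda(m,m)$ is at most the number of pairs of marks in $[m]^2$ which
share a row or a column. The mean of this number is $2m\binom m2\eps^2\le1$.
By \eqref{eq:compare}, Proposition~\ref{prop:blocks} and
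Lemma~\ref{lem:indep}(ii),
\[
  \E\LIS(\pi)\ge\left\lfloor\frac n{2m}\right\rfloor\big(\E L(m,m)-1\big)
  \ge(1-o(1))\,n\sqrt\eps,
\]
which is \eqref{eq:lower}.

\subsection{The upper bound}

We first bound what a chain can gain from $m$ units of potential. Fix
$0<\delta\le\frac12$ and let
\[
  Z:=\max\{\Lambda(w):\Phi(w)\le m\},\qquad
  s:=\lceil(1+\delta)m\rceil,\qquad k:=(1+3\delta)s\sqrt\eps.
\]

\begin{lemma}\label{lem:Z}
The probability $\rho:=\P(Z\ge k)$ tends to zero faster than every power of
$\eps$.
\end{lemma}

\begin{proof}
Suppose that $[m]^2$ contains at most $\delta m$ marks. If $\Phi(a,b)\le m$,
then $a,b\le m$ by \eqref{eq:phi}, and so $a+b=\Phi(a,b)+H(a,b)\le s$. Hence
$Z\le\max_{0\le a\le s}L(a,s-a)$. The number $T$ of marks in $[m]^2$ satisfies
$\E e^T\le e^{2m^2\eps}$. By Markov's inequality and
Lemma~\ref{lem:indep}(i),
\[
  \rho\le e^{-(\delta-2m\eps)m}+(s+1)e^{-\delta^2s\sqrt\eps},
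\]
and the lemma follows from \eqref{eq:m}.
\end{proof}

Let $N:=\lceil(1+\delta)n\rceil$. Call a cell $v\in M\cap[N]^2$ \emph{bad} if
$Z^v\ge k$, and let $B$ be the number of bad cells. The event $\{v\in M\}$
lies in $\F_v$, so Lemma~\ref{lem:restart}(i) gives
$\E B=\rho\,\E H(N,N)\le N\rho$. Since $B\le N$, we have $\E B^p\le N^p\rho$
for $p\ge1$.

We claim that
\begin{equation}\label{eq:cut}
  \Lambda(N,N)\le(k+1)\left\lceil\frac{\Phi(N,N)}m\right\rceil+B.
\end{equation}
Take a chain in $M\cap[N]^2$, delete its bad cells, and group the remaining
cells $v$ by the value of $\lceil\Phi(v)/m\rceil$. There are at most
$\lceil\Phi(N,N)/m\rceil$ groups. Let $v$ and $w$ be the first and last cells
of a group, and let $a,b$ be as in Lemma~\ref{lem:restart}(ii). Then
$\Phi^v(a,b)=\Phi(w)-\Phi(v)\le m$. The cells of the group other than $v$ form
a chain in $M\cap Q_v\cap R_w$, so there are at most
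$\Lambda^v(a,b)\le Z^v<k$ of them. This proves \eqref{eq:cut}.

On the event $A$ of Corollary~\ref{cor:compare} we have $\Phi(N,N)\le2N-n$. By
\eqref{eq:compare}, \eqref{eq:cut} and Minkowski's inequality,
\[
  \big(\E\LIS(\pi)^p\big)^{1/p}
  \le(k+1)\left\lceil\frac{2N-n}m\right\rceil
  +N\left(\frac{\rho}{\P(A)}\right)^{1/p}.
\]
Since $n\eps\to\infty$, \eqref{eq:A} shows that $\P(A)\to1$. So the second
term is $o(n\sqrt\eps)$ by Lemma~\ref{lem:Z}. By \eqref{eq:m}, the first term
is asymptotic to $(1+\delta)(1+2\delta)(1+3\delta)\,n\sqrt\eps$. Letting
$\delta\to0$ gives \eqref{eq:upper} and completes the proof of
Theorem~\ref{thm:lln}.\qed

\section{Large deviation bounds for $\LIS(\pi)$}\label{sec:tails}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
Take $N=2n$ in Corollary~\ref{cor:compare}. As $n\eps\ge4$, we have
$\P(A^c)\le(16e^{-4})^n\le\frac12$. A union bound over chains yields
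\[
  \P(\LIS(\pi)\ge\ell)\le2\,\P(L(2n,2n)\ge\ell)
  \le2\binom{2n}{\ell}^2\eps^\ell
  \le\left(\frac{8e^2\eps n^2}{\ell^2}\right)^\ell,
\]
which gives the upper bound in (i).

Next, $\Lambda(m,m)\ge1$ whenever $[m]^2$ contains a mark. By
\eqref{eq:compare} and Proposition~\ref{prop:blocks}, $\LIS(\pi)$ therefore
stochastically dominates $\bin(\lfloor n/(2m)\rfloor,1-q^{m^2})$ for every
$m\ge1$.

For the lower bound in (i), suppose first that $\ell\le n/2$ and take
$m=\lfloor n/(2\ell)\rfloor\ge n/(4\ell)$. There are at least $\ell$ trials.
Since $\eps m^2\le\frac14$, each succeeds with probability at least
$\eps m^2/2\ge\eps n^2/(32\ell^2)$, as required. If $\ell>n/2$, it is enough
to show that $\P(\Lambda(n,n)\ge\ell)\ge\eps^\ell$. This holds because if
$(1,1),\ldots,(\ell,\ell)$ are all marked, then they all belong to $M$.

For (ii), take $m=\lfloor n/(4\ell)\rfloor\ge n/(8\ell)$, so that there are at
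least $2\ell$ trials. If fewer than $\ell$ succeed, then at least $\ell$ of
the first $2\ell$ fail. As $\ell^2\le\eps n^2/256$,
\[
  \P(\LIS(\pi)<\ell)\le4^\ell q^{m^2\ell}
  \le\exp\left(2\ell-\frac{\eps n^2}{64\ell}\right)
  \le\exp\left(-\frac{\eps n^2}{128\ell}\right).\qedhere
\]
\end{proof}

\section{Discussion and open questions}\label{sec:discussion}

\begin{enumerate}
\item (Bounded $n(1-q)$). The following formal computation, which we neither
prove nor use, suggests that $\Phi$ also explains the formula of Mueller and
Starr. Put $N=x/\eps$ and $H(N,N)=\beta/\eps$. The mean growth of $H$ along
the diagonal leads to $d\beta/dx=2(1-e^{\beta-x})$, whose solution is
$1-e^{-\beta}=(1-e^{-x})^2$. Then
\[
  \sqrt\eps\,\Phi(N,N)=\frac{2x-\beta}{\sqrt\eps}
  =\frac2{\sqrt\eps}\sinh^{-1}\sqrt{e^\beta-1},
\]
which is the length found in \cite{MS} for a permutation of $\beta/\eps$
elements.

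\item (Decreasing subsequences). Identity \eqref{eq:additive} applies only to
points $v\le w$, so our argument does not address the results on decreasing
subsequences in \cite{BB,BP}. Is there a potential which plays the same role
for them?
\end{enumerate}

\end{document}
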